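# A Banach space whose subspaces all have the same bidual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hereditarily indecomposable Banach space with a shrinking basis all of whose infinite dimensional closed subspaces have isomorphic second duals. The common second dual is Johnson's complementably universal dual space.

## §1. Introduction

S. Banach asked in 1932 whether $\ell_2$ is the only space isomorphic to each of its subspaces. (Subspaces of Banach spaces will be closed and infinite dimensional.) The affirmative answer was obtained by R. Komorowski and N. Tomczak-Jaegermann [KT] and W.T. Gowers [G2]. Part of the proof is that the hereditarily indecomposable spaces discovered in [GM] are isomorphic to none of their proper subspaces.

Spaces without unconditional basic sequences can nevertheless be very homogeneous in finite dimensions. Answering a question from [MR], E. Odell and Th. Schlumprecht [OS2] built a reflexive space in which each block basis block finitely represents all monotone bases. How far can such homogeneity extend into infinite dimensions? In particular, is $\ell_2$ still the only solution of Banach's problem if the subspaces are only required to have isomorphic second duals?

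We show that it is not. We construct a space $X$ with a shrinking basis such that
$$Y^{**}\cong C_\infty:=\Big(\sum F_n\Big)_{\ell_\infty}\quad\text{for every subspace }Y\text{ of }X. \tag{1.1}$$
Here $(F_n)$ is a dense sequence of finite dimensional spaces with monotone bases. Up to isomorphism $C_\infty$ is the space of W.B. Johnson [Jo], which contains a complemented copy of the dual of every separable space. Thus the subspaces of $X$ are universal in an infinite dimensional sense. After renorming, $X$ also has the universality property of [OS2], and the representing blocks span almost contractively complemented subspaces.

A non-Hilbertian space whose subspaces have isomorphic biduals has no reflexive subspace, by [KT] and [G2]. Nor can it contain $c_0$ or $\ell_1$, since these have subspaces with uniformly complemented $\ell_2^n$'s while their biduals have none. The first space containing no $c_0$, $\ell_1$ or reflexive subspace is due to Gowers [G1]. Further examples, with shrinking bases, appear in [AAT] and [AM]. In these the biduals of all subspaces are nonseparable, but they are not shown to be isomorphic. The results of [AT] give a hereditarily indecomposable space whose own bidual contains $C_\infty$ complementably, but do not give this for its subspaces.

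Our norm uses several earlier ideas. Weighted functionals and their coding come from [S], [MR] and [GM]. Applying the operations only to averages of rapidly growing size is the method of [OS1] and [OS2]. Restricting the averages by a coded tree, so as to create bounded divergent series, is due to S.A. Argyros and P. Motakis [AM]. The new ingredients are these:

- The nodes of our tree are pairs of operators on finite dimensional spaces.
- Averages are admitted according to their values on the series that are to remain bounded.
- Enough averages survive because a functional can be cancelled at a later node of the same branch. The alternating signs of [AM] would not suffice for this.

## §2. Terminology and useful facts

All spaces are real, and $B(Y)$ is the unit ball of $Y$. The space $c_{00}$ of finitely supported sequences has unit vectors $(e_n)$. Its elements also act as functionals, and then we write $e_n^*$. The *range* $\operatorname{ran}x$ is the smallest interval containing $\operatorname{supp}x$, and $x<y$ means $\max\operatorname{supp}x<\min\operatorname{supp}y$. The restriction of $x$ to an interval $E$ is $Ex$. A vector is *rational* if its coordinates are. A *rational block subspace* is the linear span of an infinite block basis of rational vectors.

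Fix finite dimensional spaces $F_n$ with normalized monotone bases, each listed infinitely often, so that every finite normalized monotone basis is $(1+\varepsilon)$-equivalent to the basis of some $F_n$, for every $\varepsilon>0$. Writing these bases one after another gives a normalized monotone shrinking basis $(b_r)$ of $U=(\sum F_n)_{c_0}$. Let $U_d=\operatorname{span}(b_r)_{r\le d}$, and let $P_d$ be the natural projection of $C_\infty=U^{**}$ onto $U_d$. Then $\|P_d\|=1$ and $P_df\to f$ weak$^*$. We also fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

The first two facts are essentially in [P] and [Jo].

**Lemma 2.1.** *If $G$ is finite dimensional and $\varepsilon>0$, there are $n$ and operators $A:G\to F_n$, $B:F_n\to G$ with $BA=I$ and $\|A\|\|B\|\le1+\varepsilon$.*

*Proof.* Let $(v_r,v_r^*)_{r\le d}$ be an Auerbach basis of $G$, extended periodically in $r$. Norm $F=\mathbb R^{Nd}$ by $\|a\|=\max_p\|\sum_{q\le p}a_qv_q\|$. Its unit vectors form a normalized monotone basis. Put $Ax=(v_q^*(x)/N)_q$ and $Ba=\sum a_qv_q$. Then $BA=I$, $\|B\|\le1$ and $\|A\|\le1+d/N$. Take $N$ large and approximate $F$ by some $F_n$. ∎

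**Proposition 2.2.** *Let $D$ be separable.*

a) *$D^*$ is isomorphic to a complemented subspace of $C_\infty$.*

b) *If $C_\infty$ is isomorphic to a complemented subspace of $D^*$, then $D^*\cong C_\infty$.*

*Proof.* a) Let $G_1\subseteq G_2\subseteq\cdots$ be finite dimensional with union dense in $D$. Restriction embeds $D^*$ isometrically in $(\sum G_k^*)_{\ell_\infty}$. A left inverse of norm one sends $(\xi_k)$ to the functional defined on $\bigcup G_k$ by $x\mapsto\lim_{\mathcal U}\xi_k(x)$. Now apply Lemma 2.1 to each $G_k^*$.

b) We use Pełczyński's decomposition method. Write $C_\infty\cong D^*\oplus A$ and $D^*\cong C_\infty\oplus B$. Since $C_\infty\cong\ell_\infty(C_\infty)$,
$$C_\infty\cong\ell_\infty(D^*)\oplus\ell_\infty(A)\cong D^*\oplus C_\infty\cong C_\infty\oplus C_\infty\oplus B\cong D^*.\qquad∎$$

The next lemma identifies the structure we must find in each subspace.

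**Lemma 2.3.** *Let $d_k\uparrow\infty$, and let $Z_k:U_{d_k}\to Y$ and $T_k:Y\to U_{d_k}$ be operators with $T_kZ_k=I$ and $T_kZ_l=0$ for $k\ne l$. Suppose that*
$$\sup_k\|T_k\|<\infty\quad\text{and}\quad\sup_p\Big\|\sum_{k\le p}Z_kP_{d_k}\Big\|<\infty .$$
*Then $C_\infty$ is isomorphic to a complemented subspace of $Y^{**}$.*

*Proof.* Define bounded operators $\Lambda:C_\infty\to Y^{**}$ and $R:Y^{**}\to C_\infty$ by the weak$^*$ limits
$$\Lambda f=\lim_{p,\mathcal U}\sum_{k\le p}Z_kP_{d_k}f,\qquad R\xi=\lim_{k,\mathcal U}T_k^{**}\xi .$$
As $T_k^{**}$ is weak$^*$ continuous, $T_k^{**}\Lambda f=P_{d_k}f$. Hence $R\Lambda=I$. ∎

## §3. The construction of $X$

Let $m_1=1000$, $n_j=jm_j^{\,j+2}$ and $m_{j+1}=n_j^2$. We shall use without comment that
$$n_j\ge1000jm_j^2,\qquad n_i\le m_j\ \ (i<j),\qquad\sum_{i\ge j}\frac1{m_i}\le\frac2{m_j}.$$

We need two codings. The first is an injection $\sigma$ into the even positive integers. It is defined on all tuples $(j,h_1,\dots,h_p)$ with $j$ odd, $p\ge0$ and $h_1<\dots<h_p$ rational. We require $\sigma(j)>j$ and
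$$\sigma(j,h_1,\dots,h_p)\ge\max\{2\sigma(j,h_1,\dots,h_{p-1}),\ \max\operatorname{supp}h_p\}.$$

For $j$ odd, a *$j$-link* is a pair $\lambda=(Z,T)$ of linear maps $Z:U_j\to c_{00}$ and $T:c_{00}\to U_j$ such that $TZ=I$ and all $Zb_r$ and $b_r^*T$ are finitely supported and rational. Its range is the smallest interval containing all their supports. The second coding is an injection $\tau$ from the finite sequences of links, including the empty one, into the odd positive integers. We require $\tau(\lambda_1,\dots,\lambda_p)>\tau(\lambda_1,\dots,\lambda_{p-1})$. Both codings exist by countability.

A *string* is a finite sequence of links $\lambda_k=(Z_k,T_k)$, $1\le k\le p$, with successive ranges, in which $\lambda_k$ is a $w_k$-link for
$$w_k=\tau(\lambda_1,\dots,\lambda_{k-1}).$$
The increasing numbers $w_k$ are its *weights*, and it *ends* at $\max\operatorname{ran}\lambda_p$. Its *test vectors* are
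$$L=\sum_{k=k_0}^px_k,\qquad x_k=Z_kP_{w_k}f,\qquad f\in B(C_\infty),\quad 1\le k_0\le p .$$
For such an $L$ we put $w(L)=w_{k_0}$.

**Definition.** Let $\mathcal S$ be a set of strings. Then $W_j$ $(j\ge0)$ and $A_s$ $(s\ge1)$ are the smallest subsets of $c_{00}$ obeying the rules below. Elements of $W_j$ are said to have *weight* $j$, and $W=\bigcup W_j$. Empty sums are allowed, and zero terms are ignored.

1) $W_0=\{0\}\cup\{\pm e_n^*:n\in\mathbb N\}$.

2) An *average of size $s$* is a functional $\alpha=\frac1s\sum_{l\le p}\theta_lg_l$, where $p\le s$, $\theta_l\in\mathbb Q\cap[-1,1]$, $g_1<\dots<g_p$, $g_l\in W_{j_l}$, and the nonzero $j_l$ are distinct. It belongs to $A_s$ provided that
$$|E\alpha(L)|\le20\Big(\frac1s+\frac1{m_{w(L)}}\Big) \tag{$*$}$$
for every interval $E$ with $E\alpha\ne0$ and every test vector $L$ of a string in $\mathcal S$ ending before $\max\operatorname{supp}E\alpha$.

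3) A sequence $\alpha_1<\alpha_2<\cdots$ with $\alpha_q\in A_{s_q}$ is *fast* if $s_{q+1}\ge\max\{2s_q,\max\operatorname{supp}\alpha_q\}$ for all $q$. If $j\ge2$ is even and $(\alpha_q)$ is fast with at most $n_j$ terms, then $\frac1{m_j}\sum\alpha_q\in W_j$.

4) Let $j$ be odd. Let $h_1<\dots<h_N$ satisfy $h_p\in W_{\omega_p}$, where $\omega_p=\sigma(j,h_1,\dots,h_{p-1})$. Cut $\{1,\dots,N\}$ into consecutive groups $G_1<G_2<\cdots$, where $G_q$ has $s_q=\omega_{\min G_q}$ elements, except that the last group may be shorter. Suppose there are at most $n_j$ groups and that each
$$\alpha_q=\frac1{s_q}\sum_{p\in G_q}h_p$$
belongs to $A_{s_q}$. With $r(q)=\lceil qj/n_j\rceil$, we call
$$Tx=\frac1{m_j}\sum_q\alpha_q(x)\,b_{r(q)}$$
a *$j$-special operator*. Then $E(\varphi\circ T)\in W_j$ for every interval $E$ and every $\varphi\in B(U_j^*)$ with all $\varphi(b_r)$ rational.

Induction on the rules shows that each $W_j$ and $A_s$ is symmetric, consists of rational vectors, and is closed under restriction to intervals. Also $A_s$ is closed under multiplication by rationals in $[-1,1]$. The sequence $(\alpha_q)$ in 4) is fast by the choice of $\sigma$. Consequently:
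$$\text{for all }j\ge1,\text{ each }g\in W_j\text{ is }\tfrac1{m_j}\text{ times the sum of a fast sequence of length at most }n_j. \tag{3.1}$$
Moreover $\|g\|_\infty\le1/m_j$ for such $g$, and $\|\alpha\|_\infty\le1/s$ for $\alpha\in A_s$.

Put $\|x\|=\sup_{g\in W}|g(x)|$. For this norm $(e_n)$ is normalized and bimonotone, and averages and special operators have norm at most one. We also write
$$|x|_t=\sup\{|\alpha(x)|:\alpha\in A_s,\ s\ge t\},$$
so that $|x|_t\le\|x\|_1/t$.

**Definition.** A vector $x\in c_{00}$ is *$(K,j)$-exact* if
$$\|x\|\le K,\qquad\|x\|_\infty\le\frac K{m_j},\qquad|g(x)|\le\frac K{m_{\min(i,j)}}\quad(g\in W_i,\ i\ge1,\ i\ne j).$$
A $j$-link $(Z,T)$ is *exact* if $T$ is $j$-special and $Zf$ is $(4,j)$-exact for every $f\in B(U_j)$. A *chain* is a string of exact links.

These notions depend on $\mathcal S$. We want $\mathcal S$ to consist of the chains which it itself produces.

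**Proposition 3.1.** *There is a set $\mathcal S$ of strings which equals the set of its own chains. In the completion $X$ of $c_{00}$ under the resulting norm, $(e_n)$ is a shrinking basis.*

*Proof.* Suppose $\mathcal S$ and $\mathcal S'$ contain the same strings ending before $n$. We claim that restriction to $[1,n]$ carries the sets $W_j$ and $A_s$, and the special operators, built from $\mathcal S$ into those built from $\mathcal S'$.

This follows by induction on the rules. In 2), condition $(*)$ for the restricted average involves only strings ending before $n$. In 3), a restricted fast sequence is fast. In 4), let $p$ be the last index for which $h_p$ does not vanish on $[1,n]$. Keep $h_1,\dots,h_{p-1}$ and restrict $h_p$. This changes none of $\omega_1,\dots,\omega_p$, and it produces the restricted operator.

By the claim and symmetry, $\mathcal S$ and $\mathcal S'$ have the same chains ending at or before $n$.

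Let $\mathcal S_0=\emptyset$, and let $\mathcal S_n$ be the set of chains for $\mathcal S_{n-1}$ ending at or before $n$. By induction and the preceding paragraph, the members of $\mathcal S_n$ ending before $n$ are exactly those of $\mathcal S_{n-1}$. Thus $\mathcal S=\bigcup\mathcal S_n$ and $\mathcal S_{n-1}$ contain the same strings ending before $n$. So the chains for $\mathcal S$ ending at or before $n$ form $\mathcal S_n$, as required.

To see that $(e_n)$ is shrinking, let $\overline W$ be the pointwise closure of $W$. Then $X$ embeds isometrically in $C(\overline W)$. By dominated convergence it suffices to show, for each block basis $(x_l)$ in $B(X)$, that
$$\rho=\sup_{g\in\overline W}\limsup_l|g(x_l)|$$
is zero.

An infinitely supported $g\in\overline W$ is a limit of functionals of one fixed weight $j\ge1$. By (3.1) and compactness, $g=\frac1{m_j}\sum_{q\le n_j}\beta_q$, where the $\beta_q$ are limits of averages and have successive supports. Only one $\beta_q$ is infinitely supported. Being nonzero, it is a limit of averages of one fixed size, and so it is an absolutely convex combination of finitely many elements of $\overline W$. Hence $\rho\le\rho/m_1$, and $\rho=0$. ∎

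From now on $\mathcal S$ and $X$ are as in Proposition 3.1. Our main result is the following.

**Theorem 3.2.** a) *For every subspace $Y$ of $X$, the space $Y^{**}$ is isomorphic to $C_\infty$.*

b) *$X$ has an equivalent norm, with $(e_n)$ monotone, with the following property. Given $\varepsilon>0$ and a finite monotone basis, every block basis of $(e_n)$ has a finite block basis which is $(1+\varepsilon)$-equivalent to it and whose span is $(1+\varepsilon)$-complemented in $X$.*

We shall deduce this from the following statement, whose proof occupies §4.

**Main Lemma 3.3.** *Let $V$ be a rational block subspace, let $j$ be odd and let $t\in\mathbb N$. There is an exact $j$-link $(Z,T)$ with range beyond $t$ such that $Zb_1<\dots<Zb_j$ lie in $V$. Moreover, for all $f\in U_j$ and all special operators $T'$,*
$$\|Zf\|\le3\|f\|,\qquad\|T'Zf\|\le\Big(1+\frac4{m_j}\Big)\|f\|.$$

First we record three elementary estimates.

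**Lemma 3.4.** a) *If $x_1<\dots<x_n$, then $|\sum x_r|_t\le(1+n/t)\max\|x_r\|$.*

b) *If $g\in W_i$, $i\ge1$, and $t\le\min\operatorname{supp}x$, then*
$$|g(x)|\le\frac1{m_i}\Big(\|x\|+\sum_{q=0}^{n_i-1}|x|_{2^qt}\Big)\le\frac{\|x\|+n_i|x|_t}{m_i}.$$

c) *If $x$ is $(K,j)$-exact, then $|x|_t\le2K/t+K/m_j$.*

*Proof.* a) For an average $\frac1s\sum\theta_lg_l$, the ranges of $g_l$ and $x_r$ meet for at most $s+n$ pairs $(l,r)$.

b) Write $g$ as in (3.1). The averages supported before $t$ vanish on $x$. The next one contributes at most $\|x\|$. The remaining ones have sizes at least $t,2t,4t,\dots$.

c) In an average of size $s$, at most one term has weight $j$, and it gives at most $K$ on $x$. The terms with weights in $[1,j)$ give at most $\sum_iK/m_i\le K$ in total. Every other term gives at most $K/m_j$. Divide by $s$. ∎

**Lemma 3.5.** *Let $L=\sum_{k=k_0}^px_k$ be a test vector of a chain, and let $w=w(L)$.*

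a) *$|\alpha(L)|\le28(1/s+1/m_w)$ for all $\alpha\in A_s$.*

b) *Let $g\in W_i$ with $i\ge1$. Let $x$ be the term $x_k$ with $w_k=i$, or $0$ if there is none. Then*
$$|g(L)-g(x)|\le\frac{84}{m_i}+\frac8{m_w}.$$

c) *$\|L\|_\infty\le4/m_w$ and $\|L\|\le5$.*

*Proof.* a) The links ending before $\max\operatorname{supp}\alpha$ form an initial segment of the chain. Condition $(*)$ applies to the sum of the corresponding terms of $L$. At most one further term meets $\operatorname{supp}\alpha$, and Lemma 3.4 c) applies to it.

b) The terms with $w_k>i$, if any, form a test vector $L'$ with $w(L')\ge i+1$. By a) and (3.1),
$$|g(L')|\le\frac{28}{m_i}\Big(\sum_q\frac1{s_q}+\frac{n_i}{m_{i+1}}\Big)\le\frac{84}{m_i}.$$
By exactness, the terms with $w_k<i$ contribute at most $\sum_k4/m_{w_k}\le8/m_w$.

c) This follows from exactness and b). ∎

*Proof of Theorem 3.2.* a) By the usual perturbation argument there are a rational block subspace $V$ and an automorphism $A$ of $X$ with $A(V)\subseteq Y$. Apply the Main Lemma repeatedly, each time with the weight prescribed by $\tau$. We obtain links $(Z_k,T_k)_{k\ge1}$, with $Z_k$ mapping into $V$, such that every finite initial segment is a chain.

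The ranges are disjoint, so $T_kZ_l=0$ for $k\ne l$. Also $\|T_k\|\le1$, and $\|\sum_{k\le p}Z_kP_{w_k}\|\le5$ by Lemma 3.5 c). Lemma 2.3, applied to $AZ_k$ and $T_kA^{-1}|_Y$, shows that $C_\infty$ embeds complementably in $Y^{**}$. Since $Y^*$ is separable by Proposition 3.1, Proposition 2.2 b) gives $Y^{**}\cong C_\infty$.

b) Put
$$|||x|||=\max\Big\{\tfrac13\|x\|,\ \sup\{\|Tx\|:T\text{ special}\}\Big\}.$$
This is an equivalent norm. It makes $(e_n)$ monotone because initial restrictions of special operators are special.

By perturbation we may assume that the given block basis is rational and that the given monotone basis is that of some $F_n$. For large odd $j$ this basis is a segment of $(b_r)_{r\le j}$, and there is a norm one projection $Q$ of $U_j$ onto $F_n$. The link provided by the Main Lemma satisfies
$$\|f\|=\|TZf\|\le|||Zf|||\le(1+4/m_j)\|f\|.$$
So $Z$ carries this segment to the required blocks, and $ZQT$ is the required projection. ∎

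**Corollary 3.6.** *There is a hereditarily indecomposable space with a shrinking basis all of whose subspaces have isomorphic biduals. The bidual of each of its subspaces contains a complemented copy of the dual of every separable space, and fails the approximation property.*

*Proof.* By Proposition 2.2 a), $C_\infty$ is nonseparable and contains a complemented $\ell_2$. In particular it is not isomorphic to $\ell_\infty$. Hence $X$ has no reflexive subspace and does not contain $c_0$. Having separable dual, it does not contain $\ell_1$.

A space with an unconditional basis is reflexive or contains $c_0$ or $\ell_1$ [J1]. Every Banach space has a subspace which either has an unconditional basis or is hereditarily indecomposable [G2]. So $X$ has a hereditarily indecomposable subspace, which we may take to be isomorphic to a closed block subspace.

The remaining claims follow from Proposition 2.2 a), Enflo's separable space without the approximation property [E], and the fact that this property passes from a dual space to its predual. ∎

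**Remark 3.7.** The first duals of the subspaces of $X$ are not all isomorphic. Indeed $X$ contains $\ell_\infty^n$'s uniformly, so by [Sz] it has a subspace without the approximation property, whereas $X^*$ has a basis. We do not know whether a separable space whose subspaces have isomorphic first duals must be isomorphic to $\ell_2$.

## §4. Proof of the Main Lemma

Fix a rational block subspace $V$. The argument has three steps.

*Step 1.* We find in $V$ a *flat* sequence. By this we mean a block basis $(v_l)$ of rational vectors with
$$3/4<\|v_l\|\le1\quad\text{and}\quad\lim_{t\to\infty}\sup_l|v_l|_t=0.$$

*Step 2.* We show that, in spite of $(*)$, long sums from a flat sequence are almost normed by averages of large size. This is the central point. The functional norming $v_l$ may be large on test vectors, and in that case we cancel it using a later link.

*Step 3.* From these sums we build exact vectors of each even weight. Arranging them according to $\sigma$ produces the link.

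**Lemma 4.1.** *$V$ contains a flat sequence.*

*Proof.* Take a rational block basis $(v_l)$ in $V$ with $3/4<\|v_l\|\le1$, and suppose it is not flat. After passing to a subsequence, there are $\delta>0$ and a fast sequence $(\alpha_l)$ with $\operatorname{ran}\alpha_l\subseteq\operatorname{ran}v_l$ and $\alpha_l(v_l)\ge\delta$. So for even $j$, any sum of $p\le n_j$ of the $v_l$ has norm at least $\delta p/m_j$.

We now use James' blocking argument [J2]. Let $N\ge3$. We claim that arbitrarily far out there are sums $y_1<\dots<y_N$ of the $v_l$ with
$$\Big\|\sum y_r\Big\|\ge\frac N2\max\|y_r\|.$$
Otherwise, by induction on $k$, every sum of $N^k$ consecutive terms beyond some fixed point has norm at most $(N/2)^k$. Given an even $j$, choose $k$ with $N^k\le n_j<N^{k+1}$. The lower estimate gives $2^k\le m_j/\delta$. Therefore $n_j<N(m_j/\delta)^{\log_2N}$, which is false for large $j$.

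Let $z_N$ be a rational multiple of $\sum y_r$ with norm in $(3/4,1]$. By Lemma 3.4 a), $|z_N|_t\le2/N+2/t$. Choosing the $z_N$ successive gives a flat sequence. ∎

Let $\alpha=\frac1s\sum\theta_lg_l$ be an average as in 2), with $g_l\in W_{j_l}$. For an interval $E$ and a test vector $L=\sum x_k$ of a chain, put
$$M(E,L)=\sum_{\{(l,k)\,:\,j_l=w_k\}}\theta_l\,Eg_l(x_k).$$
Each term of this sum has modulus at most $4$.

**Lemma 4.2.** *If $|M(E,L)|\le16$ for all $E$ and $L$, then $\alpha\in A_s$. In particular this holds if no $j_l$ is odd.*

*Proof.* Apply Lemma 3.5 b) and c) to each $Eg_l$. As the nonzero $j_l$ are distinct,
$$|E\alpha(L)|\le\frac1s\Big(16+\sum_{i\ge1}\frac{84}{m_i}\Big)+\frac8{m_{w(L)}}\le\frac{17}s+\frac8{m_{w(L)}} .\qquad∎$$

**Lemma 4.3.** *Every flat sequence has a subsequence $(v_l)$ with the following property. For each nonempty finite $F\subseteq\mathbb N$ there is $\alpha\in A_{2|F|}$ with $\alpha(\sum_{l\in F}v_l)\ge1/11$.*

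*Proof.* Choose $g_l\in W_{j_l}$ with $\operatorname{ran}g_l\subseteq\operatorname{ran}v_l$ and $g_l(v_l)>3/4$. For fixed $j\ge1$, Lemma 3.4 b) and flatness give
$$\limsup_l\sup_{g\in W_j}|g(v_l)|\le1/m_j.$$
So $j_l=j$ for only finitely many $l$. By Ramsey's theorem we may pass to a subsequence for which one of the following cases holds.

*Case 1.* The $j_l$ are all zero; or they are strictly increasing and no two of them are weights of one chain.

Put $\alpha=\frac1{2|F|}\sum_{l\in F}\frac14g_l$. Each $M(E,L)$ has at most one term, so $\alpha\in A_{2|F|}$ by Lemma 4.2. Also $\alpha(\sum_Fv_l)>3/32>1/11$.

*Case 2.* The $j_l$ are strictly increasing, and any two of them are weights of one chain.

Since $\tau$ is injective, $\tau^{-1}(j_l)$ is a proper initial segment of $\tau^{-1}(j_{l+1})$, and the latter is a chain. Their union is an infinite sequence $\Gamma=(Z_k,T_k)_{k\ge1}$ of exact links, with weights $w_k$. Write $j_l=w_{k_l}$.

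Passing to a further subsequence, we can choose $k_l'$ with $k_l<k_l'<k_{l+1}$ so that the range of the $k_l'$-th link lies strictly between $v_l$ and $v_{l+1}$. Define
$$\varphi_l=\tfrac14\,g_l\circ Z_{k_l}\circ P_{w_{k_l}}\in B(U_{w_{k'_l}}^*),\qquad g_l'=\varphi_l\circ T_{k_l'} .$$
Each $\varphi_l(b_r)$ is rational and $T_{k'_l}$ is special. Hence $g_l'\in W_{w_{k'_l}}$, and
$$\alpha=\frac1{2|F|}\sum_{l\in F}\big(\tfrac14g_l-g_l'\big)$$
is an average of size $2|F|$. As the $g_l'$ vanish on all of our $v$'s, again $\alpha(\sum_Fv_l)>1/11$.

For $f\in C_\infty$, the identity $T_kZ_k=I$ gives
$$g_l'\big(Z_{k_l'}P_{w_{k'_l}}f\big)=\tfrac14g_l\big(Z_{k_l}P_{w_{k_l}}f\big). \tag{4.1}$$

It remains to estimate $M(E,L)$. Let $L=\sum_{k=k_0}^px_k$ be a test vector of a chain which agrees with $\Gamma$ in exactly its first $p_0$ links. By the injectivity of $\tau$, a weight $w_k$ of $\Gamma$ occurs in this chain only if $k\le p_0+1$, and then it occurs in position $k$.

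Assign to $g_l$ the index $k_l$ and the window $\operatorname{ran}v_l$. Assign to $g_l'$ the index $k_l'$ and, as window, the range of the $k_l'$-th link. Along the list of the $2|F|$ terms of $\alpha$, both the indices and the windows increase. A term can contribute to $M(E,L)$ only if its window meets $E$ and its index lies in $[k_0,\min(p,p_0+1)]$. The terms satisfying these two conditions are consecutive in the list.

All of them, except possibly the first and the last, have window contained in $E$ and index at most $p_0$. When this is so for both $g_l$ and $g_l'$, their contributions cancel by (4.1). At most two terms at each end remain. Thus $|M(E,L)|\le16$, and Lemma 4.2 applies. ∎

**Lemma 4.4.** *Let $j,N\in\mathbb N$. Arbitrarily far out in $V$ there is a rational vector $u$ such that*

a) *$\|u\|\le3$, and $|g(u)|\le4/m_i$ for $g\in W_i$, $1\le i<j$;*

b) *$\alpha(u)\ge1/11$ for some $\alpha\in A_{2N}$ with $\operatorname{ran}\alpha\subseteq\operatorname{ran}u$.*

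*Proof.* Let $(v_l)$ be given by Lemmas 4.1 and 4.3, and let $J_1=j$. Given $J_r$, choose $l_r>l_{r-1}$ so large that $t_r=\min\operatorname{supp}v_{l_r}$ satisfies
$$Nn_{J_r}\sup_l|v_l|_{t_r}\le1.$$
Then choose $J_{r+1}>J_r$ with $m_{J_{r+1}}\ge\sum_{r'\le r}\|v_{l_{r'}}\|_1$. Put $u=\sum_{r\le N}v_{l_r}$. Lemma 4.3 gives b), after restricting $\alpha$ to $\operatorname{ran}u$.

By Lemma 3.4 b) and bimonotonicity,
$$\Big|g\Big(\sum_{r'=r}^Nv_{l_{r'}}\Big)\Big|\le\frac{\|u\|+1}{m_i}\qquad(g\in W_i,\ 1\le i<J_r). \tag{4.2}$$
If $g\in W_i$ with $i\ge j$, let $r\le N$ be the last index with $J_r\le i$. The terms of $u$ before the $r$-th contribute at most $1$ to $|g(u)|$, since $\|g\|_\infty\le1/m_{J_r}$. The $r$-th term contributes at most $1$, and (4.2) applies to the rest. Also $\|u\|_\infty\le1$. Hence $\|u\|\le2+(\|u\|+1)/1000$, so $\|u\|\le3$. Now (4.2) with $r=1$ gives a). ∎

**Lemma 4.5.** *Let $j\ge2$ be even. Arbitrarily far out in $V$ there is a rational $(50,j)$-exact vector $y$ such that $h(y)=1$ for some $h\in W_j$ with $\operatorname{ran}h\subseteq\operatorname{ran}y$.*

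*Proof.* Let $n=n_j$. Use Lemma 4.4, with parameters $j_1<\dots<j_n$ in place of $j$, to choose $u_1<\dots<u_n$ and corresponding averages $\alpha_1,\dots,\alpha_n$. We can arrange that $(\alpha_q)$ is fast, that $\min\operatorname{supp}u_1\ge n$, and that
$$m_{j_{q+1}}\ge\sum_{q'\le q}\|u_{q'}\|_1.$$
Put $h=\frac1{m_j}\sum\alpha_q$ and $y=c\sum u_q$, with $c$ chosen so that $h(y)=1$. Then $c$ is rational and $0<c\le11m_j/n$. In particular $\|y\|_\infty\le1/m_j$.

Let $g\in W_i$ with $i\ge1$. Splitting the sum at the last $q$ with $j_q\le i$, if there is one, gives
$$\sum_q|g(u_q)|\le1+3+4n/m_i.$$
Therefore $|g(y)|\le44m_j/n+44m_j/m_i$. This is at most $45$ for $i=j$, and at most $1/m_j$ for $i>j$.

For $i<j$, Lemma 3.4 a) gives $n_i|y|_n\le6cm_j\le1$. So $|g(y)|\le(\|y\|+1)/m_i$ by Lemma 3.4 b). It follows that $\|y\|\le45$ and that $y$ is $(50,j)$-exact. ∎

**Lemma 4.6.** *Let $y_1<\dots<y_s$, where $y_p$ is $(50,\omega_p)$-exact, $\omega_1<\dots<\omega_s$ and $s\le\min\operatorname{supp}y_1$. Then $u=\sum y_p$ satisfies $\|u\|\le51$ and*
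$$|g(u)|\le\frac{400}{m_{\min(i,\omega_1)}}\qquad(g\in W_i,\ i\ge1,\ i\notin\{\omega_1,\dots,\omega_s\}).$$

*Proof.* Let $g\in W_i$ with $i\ge1$, and put $v=\sum_{\omega_p>i}y_p$. By Lemma 3.4 c),
$$|v|_t\le100s/t+100/m_{i+1}.$$
So Lemma 3.4 b), with $t=s$, gives $|g(v)|\le(\|u\|+201)/m_i$. The terms with $\omega_p<i$ contribute at most $100/m_{\omega_1}$ to $|g(u)|$. A term with $\omega_p=i$ contributes at most $50$. Since also $\|u\|_\infty\le1$, we obtain first $\|u\|\le51$ and then the second estimate. ∎

### Proof of the Main Lemma 3.3

Let $j$ be odd and $n=n_j$. By Lemma 4.5 choose successively $y_1<y_2<\cdots$ in $V$ and $h_1,h_2,\dots$ as follows. With $\omega_p=\sigma(j,h_1,\dots,h_{p-1})$, the vector $y_p$ is rational and $(50,\omega_p)$-exact, and
$$h_p\in W_{\omega_p},\quad h_p(y_p)=1,\quad\operatorname{ran}h_p\subseteq\operatorname{ran}y_p,\quad\min\operatorname{supp}y_p>\max(t,n,\omega_p).$$
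Stop when the $n$ groups $G_1,\dots,G_n$ of rule 4) are complete.

All $\omega_p$ are even, so $\alpha_q=\frac1{s_q}\sum_{p\in G_q}h_p$ belongs to $A_{s_q}$ by Lemma 4.2. Let $T$ be the resulting $j$-special operator. Put $u_q=\sum_{p\in G_q}y_p$. Then $\alpha_q(u_{q'})=\delta_{qq'}$. Since all $\omega_p$ exceed $j$, Lemma 4.6 gives $\|u_q\|\le51$ and
$$|g(u_q)|\le\frac{400}{n^2}\qquad(g\in W_i,\ i>j,\ i\notin\{\omega_p:p\in G_q\}). \tag{4.3}$$

For $f=\sum_{r\le j}f_rb_r$ define
$$Zf=\frac{jm_j}n\sum_{q=1}^nf_{r(q)}u_q .$$
The function $r(q)$ takes each value in $\{1,\dots,j\}$ on $n/j$ consecutive integers. Hence $TZ=I$, and $Zb_1<\dots<Zb_j$ are rational vectors in $V$.

Let $\|f\|\le1$ and $x=Zf$. As $|f_r|\le2$, the coefficients of the $u_q$ in $x$ have modulus at most
$$\eta=\frac{2jm_j}n\le\frac1{500m_j}.$$
In particular $\|x\|_\infty\le1/m_j$. We estimate $g(x)$ for $g\in W_i$, $i\ge1$.

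*Case 1: $i>j$.* Estimate (4.3) applies to all but at most one $q$. So $|g(x)|\le52\eta\le1/m_j$.

*Case 2: $i<j$.* By Lemma 3.4 a), $n_i|x|_n\le102\eta m_j\le1$. So $|g(x)|\le(\|x\|+1)/m_i$ by Lemma 3.4 b).

*Case 3: $i=j$.* Now $g=E(\varphi\circ T')$, where $T'$ comes from a sequence $(h_p')$ with averages $\alpha_q'$. We may assume that this sequence is nonempty. Let $p_0$ be the first index with $h_p'\ne h_p$, or the last index of $(h_p')$ if there is no such index. Let $G_{q_0}$ be the group containing $p_0$. Then $\alpha_q'=\alpha_q$ for $q<q_0$.

Since $\sigma$ is injective, the weights of the $h_p'$ with $p>p_0$ differ from all the weights used in constructing $x$. By (4.3),
$$\sum_{q>q_0}|E\alpha_q'(x)|\le n\cdot n\eta\cdot\frac{400}{n^2}\le1 .$$

Let $I$ be the interval of those $q<q_0$ for which $\operatorname{ran}\alpha_q\subseteq E$. Besides these, at most three indices $q\le q_0$ have $E\alpha_q'\ne0$, and each of them gives $|E\alpha'_q(x)|\le\|x\|$. Therefore
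$$|g(x)|\le\Big\|\frac jn\sum_{q\in I}f_{r(q)}b_{r(q)}\Big\|+\frac{3\|x\|+1}{m_j}.$$
Each partial sum $\frac jn\sum_{q\le q'}f_{r(q)}b_{r(q)}$ is a convex combination of two consecutive basis projections of $f$, so it has norm at most $1$. Hence
$$|g(x)|\le2+\frac{3\|x\|+1}{m_j}.$$
If $E=\mathbb N$, then $I$ is an initial interval and $q_0$ is the only exceptional index. In that case
$$|g(x)|\le1+\frac{\|x\|+1}{m_j}. \tag{4.4}$$

The three cases together give $\|x\|\le3$. Cases 1 and 2 then show that $x$ is $(4,j)$-exact, so $(Z,T)$ is an exact link.

Finally, the admissible functionals $\varphi$ in rule 4) are dense in the dual ball. If $T'$ is $j$-special, (4.4) therefore gives $\|T'x\|\le1+4/m_j$. If $T'$ is special of another weight, exactness gives $\|T'x\|\le4/m_1<1$. ∎

## References

[AAT] S.A. Argyros, A.D. Arvanitakis and A.G. Tolias, *Saturated extensions, the attractors method and hereditarily James tree spaces*, arXiv:0807.2392.

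[AM] S.A. Argyros and P. Motakis, *A dual method of constructing hereditarily indecomposable Banach spaces*, arXiv:1504.01564.

[AT] S.A. Argyros and A. Tolias, *Methods in the theory of hereditarily indecomposable Banach spaces*, Mem. Amer. Math. Soc. 170 (2004).

[E] P. Enflo, *A counterexample to the approximation problem in Banach spaces*, Acta Math. 130 (1973).

[G1] W.T. Gowers, *A Banach space not containing $c_0$, $\ell_1$ or a reflexive subspace*, Trans. Amer. Math. Soc. 344 (1994).

[G2] W.T. Gowers, *An infinite Ramsey theorem and some Banach-space dichotomies*, Ann. of Math. 156 (2002).

[GM] W.T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993).

[J1] R.C. James, *Bases and reflexivity of Banach spaces*, Ann. of Math. 52 (1950).

[J2] R.C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964).

[Jo] W.B. Johnson, *A complementary universal conjugate Banach space and its relation to the approximation problem*, Israel J. Math. 13 (1972).

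[KT] R. Komorowski and N. Tomczak-Jaegermann, *Banach spaces without local unconditional structure*, Israel J. Math. 89 (1995); erratum, 105 (1998).

[MR] B. Maurey and H. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977).

[OS1] E. Odell and Th. Schlumprecht, *On the richness of the set of $p$'s in Krivine's theorem*, Oper. Theory Adv. Appl. 77 (1995).

[OS2] E. Odell and Th. Schlumprecht, *A Banach space block finitely universal for monotone bases*, Trans. Amer. Math. Soc. 352 (2000).

[P] A. Pełczyński, *Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis*, Studia Math. 40 (1971).

[S] Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. 76 (1991).

[Sz] A. Szankowski, *Subspaces without the approximation property*, Israel J. Math. 30 (1978).
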